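\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{clm}[prop]{Claim}
\newtheorem{obs}[prop]{Observation}
\newtheorem{prob}[prop]{Problem}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\oo}{\omega}
\newcommand{\omg}{{\omega_1}}
\newcommand{\setm}{\setminus}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\cat}{{}^\frown}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cf}{cf}

\title[The strong polarized relation at successors]{The strong polarized relation at successors of regular cardinals}
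\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of S. Garti and S. Shelah whether $\binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}^{1,1}_2$ can hold at a successor cardinal $\kappa$. We prove that for $\kappa=\lambda^+$ with $\lambda$ regular, this cannot be achieved without large cardinals: the relation implies that $\kappa^+$ is inaccessible in $L$. In fact, it fails whenever some inner model $W$ computes $\lambda^{++}$ correctly and $\lambda^\lambda\cap W$ is dominated by $\lambda^+$ many functions. We also show that Martin's Axiom for $\aleph_1$ dense sets, which implies the relation at $\oo$, refutes it at $\omg$ regardless of the size of the continuum.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the \emph{strong polarized relation}
$$\SP(\kappa):\qquad \binom{\kappa^+}{\kappa}\to\binom{\kappa^+}{\kappa}^{1,1}_2,$$
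which says that every $c:\kappa^+\times\kappa\to 2$ is constant on some $B\times A$ with $|B|=\kappa^+$ and $|A|=\kappa$. It fails if $2^\kappa=\kappa^+$ \cite{ehr}. On the other hand, R. Laver \cite{laver} derived $\SP(\oo)$ from $\MA$, and Garti and Shelah proved that $\SP(\kappa)$ can hold at a singular and at a supercompact cardinal (see \cite{gs1,gs2}). Whether it can hold at a successor cardinal, and at $\omg$ in particular, is a well known problem \cite{gs2,amenable,gma,cubes}. We answer two parts of this problem: large cardinals are necessary at successors of regular cardinals, and Laver's theorem has no analogue at $\omg$.

We begin, in Section \ref{sec:main}, with our main result, Theorem \ref{thm:main}, which refutes $\SP(\lambda^+)$ from an assumption on an inner model. It follows that $\SP(\omg)$ fails in every extension of a model of CH with the same $\oo_2$, and that $\SP(\lambda^+)$ makes $\lambda^{++}$ inaccessible in $L$ (see Corollary \ref{cor:main}). The proof splits into two cases according to the value of the bounding number at $\lambda^+$.

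In Section \ref{sec:ma}, we deduce that $\MA$ refutes $\SP(\omg)$ (see Theorem \ref{thm:ma}). This is classical if $2^{\aleph_0}=\aleph_2$, since then $2^{\aleph_1}=\aleph_2$. The content of the theorem is that a larger continuum does not help.

We do not decide whether $\SP(\omg)$ is consistent relative to large cardinals. The cases which remain are described in Section \ref{sec:q}.

\medskip

Apart from basic facts about clubs and relative constructibility, we quote two theorems, and both are stated where they are used. For more on walks and oscillations, see S. Todorcevic's book \cite{walks}.

\section{Bounding numbers and inner models}\label{sec:main}

\subsection*{Notation and earlier work} Throughout this section, $\lambda$ is an infinite regular cardinal, $\kappa=\lambda^+$, and $S=\{\nu<\kappa:\cf(\nu)=\lambda\}$. A subset of $\kappa^+$ is \emph{large} if it has size $\kappa^+$. We write $\leq^*$ and $\subseteq^*$ for domination and inclusion modulo bounded sets. Functions on $\kappa$ are \emph{eventually different} if any two of them agree on a bounded set only.

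The \emph{bounding number} $\mf b(\kappa)$ is the least size of a $\leq^*$-unbounded subset of $\kappa^\kappa$, so $\mf b(\kappa)\geq\kappa^+$. The number $\mf b(\lambda)$ is defined in the same way. For a club $D\subseteq\kappa$, let $s_D(\alpha)=\min(D\setm(\alpha+1))$. If $\mf b(\kappa)>\kappa^+$, then for any clubs $D_\eta$ $(\eta<\kappa^+)$ there is a club $C$ with $C\subseteq^* D_\eta$ for all $\eta$: take the limit ordinals closed under a bound of the functions $s_{D_\eta}$.

\medskip

The closest earlier results are due to Garti. On the positive side, starting from a huge cardinal, he obtained homogeneous products $B\times A$ with $|A|=\kappa$ and $B$ of any prescribed order type below $\kappa^+$ \cite{amenable}. On the negative side, he showed that Shelah's generalized Martin's Axiom refutes $\SP(\omg)$ in a strong form \cite{gma}. The latter axiom is used together with CH, whereas the next theorem puts no restriction on cardinal arithmetic in the universe.

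\subsection*{The main theorem}

\begin{thm}\label{thm:main}
Suppose that $\lambda$ is regular and $W$ is an inner model of ZFC such that
\begin{enumerate}
\item $(\lambda^+)^W=\lambda^+$ and $(\lambda^{++})^W=\lambda^{++}$, and
\item there is $\mathcal U\subseteq\lambda^\lambda$ of size at most $\lambda^+$, not necessarily in $W$, such that each member of $\lambda^\lambda\cap W$ is $\leq^*$-below a member of $\mathcal U$.
\end{enumerate}
Then $\SP(\lambda^+)$ fails.
\end{thm}

In the main case, we will color a pair $(\xi,\alpha)$ by walking from $\alpha$ down to an ordinal $t(\xi,\alpha)$. The next definition isolates what is needed from $t$.

\begin{dfn}
A \emph{guide} is a function $t:\kappa^+\times\kappa\to\kappa$ with $t(\xi,\alpha)\leq\alpha$ and the following property. For each large $Z$ there is a club $E_Z\subseteq\kappa$ such that, whenever $\nu\in E_Z\cap S$, $\mu<\nu$ and $\alpha,\alpha'\in\kappa\setm\nu$, some $\xi\in Z$ satisfies
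$$\mu<t(\xi,\alpha)=t(\xi,\alpha')<\nu.$$
\end{dfn}

The theorem is a combination of three lemmas.

\begin{lemma}\label{lm:small}
If $\mf b(\kappa)=\kappa^+$ then $\SP(\kappa)$ fails.
\end{lemma}

\begin{lemma}\label{lm:osc}
If there are $\kappa^+$ eventually different functions from $\kappa$ to $\lambda$ and there is a guide, then $\SP(\kappa)$ fails.
\end{lemma}

\begin{lemma}\label{lm:guide}
If $\mf b(\kappa)>\kappa^+$ and $W$ is as in Theorem \ref{thm:main}, then there are $\kappa^+$ eventually different functions from $\kappa$ to $\lambda$ and there is a guide.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mf b(\kappa)=\kappa^+$, apply Lemma \ref{lm:small}. Otherwise, apply Lemma \ref{lm:guide} and then Lemma \ref{lm:osc}.
\end{proof}

For the first lemma, we use the rectangular square bracket theorem. It is due to Shelah for $\lambda>\oo$ and to J. Moore \cite{moore} for $\lambda=\oo$; see \cite{rt} for a uniform proof. It provides $o:[\kappa]^2\to 2$ such that, for any unbounded $A,\Gamma\subseteq\kappa$, both colors appear among the values $o(\alpha,\gamma)$ with $\alpha\in A$, $\gamma\in\Gamma$ and $\alpha<\gamma$. The idea of splitting sets along the intervals of an unbounded family of clubs appears in the proof of $\mf s(\kappa)\leq\mf b(\kappa)$ by D. Raghavan and Shelah \cite{rs}.

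\begin{proof}[Proof of Lemma \ref{lm:small}]
Let $\{g_\xi:\xi<\kappa^+\}$ be unbounded. Choose a $\subseteq^*$-decreasing sequence of clubs $D_\xi$ such that the points of $D_\xi$ are closed under $g_\xi$. The functions $s_\xi=s_{D_\xi}$ are $\leq^*$-increasing and unbounded. Let $c(\xi,\alpha)=o(\alpha,s_\xi(\alpha))$.

Suppose that $B$ is large and $A\subseteq\kappa$ is unbounded. The family $\{s_\xi:\xi\in B\}$ is still unbounded, so there is $\alpha_0<\kappa$ for which $\Gamma=\{s_\xi(\alpha_0):\xi\in B\}$ is unbounded in $\kappa$. If $\alpha_0\leq\alpha<\gamma=s_\xi(\alpha_0)$ then $s_\xi(\alpha)=\gamma$, and so $c(\xi,\alpha)=o(\alpha,\gamma)$. Applying the property of $o$ to $A\setm\alpha_0$ and $\Gamma$, we see that $c$ is not constant on $B\times A$.
\end{proof}

\subsection*{From a guide to a coloring} We now recall Todorcevic's walks \cite{walks}. Let $C_{\beta+1}=\{\beta\}$, and for limit $\beta<\kappa$ let $C_\beta$ be a club in $\beta$ of order type at most $\lambda$. Given $\tau\leq\alpha<\kappa$, the walk from $\alpha$ to $\tau$ is the sequence $\alpha=\alpha_0>\dots>\alpha_l=\tau$ with $\alpha_{i+1}=\min(C_{\alpha_i}\setm\tau)$. We record it as $w(\tau,\alpha)=\langle(\gamma_i,k_i):i<l\rangle$, where
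$$\gamma_i=\max_{j\leq i}\,\sup(C_{\alpha_j}\cap\tau)\quad\text{ and }\quad k_i=\otp(C_{\alpha_i}\cap\tau)<\lambda.$$
In any finite sequence of pairs $(\gamma_i,k_i)\in\kappa\times\lambda$, we call the $\gamma_i$ its \emph{points} and the $k_i$ its \emph{weights}.

\begin{obs}\label{obs:walk}
Suppose that $\nu\in S$ and $\nu<\alpha<\kappa$. Then
\begin{enumerate}
\item the points of $w(\nu,\alpha)$ are below $\nu$,
\item $w(\tau,\alpha)=w(\nu,\alpha)\cat w(\tau,\nu)$ for all large enough $\tau<\nu$, and
\item as $\tau$ tends to $\nu$ from below, the least point of $w(\tau,\nu)$ tends to $\nu$ and its first weight tends to $\lambda$.
\end{enumerate}
\end{obs}
\begin{proof}
For each step $\alpha_i>\nu$, the set $C_{\alpha_i}\cap\nu$ has size $<\lambda$ and so is bounded in $\nu$. This gives (1). Clause (2) holds once $C_\nu\cap\tau$ has an element above all points of $w(\nu,\alpha)$. For (3), note that $w(\tau,\nu)$ starts with $(\sup(C_\nu\cap\tau),\otp(C_\nu\cap\tau))$.
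\end{proof}

For $f:\kappa\to\lambda$ and $w=\langle(\gamma_i,k_i):i<l\rangle$, let
$$\osc(f,w)=|\{i: i+1<l \text{ and } f(\gamma_i)<k_{i+1}\}|.$$
This is a variant of Moore's oscillation along the lower trace of a walk \cite{moore}. We compare the value at a point with the weight of the \emph{next} step, and thanks to this, no coherence is required of the functions $f$.

\begin{proof}[Proof of Lemma \ref{lm:osc}]
Let $f_\xi:\kappa\to\lambda$ $(\xi<\kappa^+)$ be eventually different, let $t$ be a guide, and define
$$c(\xi,\alpha)=\osc\bigl(f_\xi,w(t(\xi,\alpha),\alpha)\bigr)\bmod 2.$$

\begin{clm}\label{clm:unb}
For each large $Z$ there is $\gamma_Z<\kappa$ with the following property. For all finite $F\subseteq\kappa\setm\gamma_Z$ and $k<\lambda$, there is a large $Z'\subseteq Z$ such that $f_\xi\uhr F$ is the same function for all $\xi\in Z'$, and its values are at least $k$.
\end{clm}
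\begin{proof}
Split $Z$ into $\kappa^+$ sets of size $\lambda$. For each piece $Y$, the functions $f_\xi$ $(\xi\in Y)$ take pairwise different values from some point on. Let $\gamma_Z$ be such a point for $\kappa^+$ many pieces. In each of these pieces, fewer than $\lambda$ elements $\xi$ have $f_\xi(\gamma)<k$ for some $\gamma\in F$. So $\kappa^+$ many $\xi\in Z$ satisfy $f_\xi\geq k$ on $F$, and $\kappa^+$ of these have the same restriction to $F$.
\end{proof}

Fix a large $B$ and an unbounded $A\subseteq\kappa$. For $\nu\in S$, pick $\alpha_\nu\in A$ above $\nu$. By Observation \ref{obs:walk}(1) and Fodor's lemma, there is a stationary $S_0\subseteq S$ on which $w(\nu,\alpha_\nu)$ is a fixed nonempty sequence $w_0$. Choose $k^*<\lambda$ and a large $B_0\subseteq B$ such that $f_\xi(\gamma)<k^*$ for all $\xi\in B_0$ and all points $\gamma$ of $w_0$.

Let $w$ be any finite sequence of pairs whose points are at least $\gamma_{B_0}$. By Claim \ref{clm:unb}, there is a large $Z(w)\subseteq B_0$ such that the functions $f_\xi$ $(\xi\in Z(w))$ agree on the points of $w$, and their values there are at least as big as every weight of $w$. Let $E$ be a club such that $\nu\in E_{Z(w)}$ whenever $\nu\in E$ and the points of $w$ lie in $[\gamma_{B_0},\nu)$. Such a club is obtained by diagonal intersection.

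Take $\nu'\in S_0$ which is a limit point of $S_0\cap E$. By Observation \ref{obs:walk}, we can pick $\nu\in S_0\cap E$ below $\nu'$ so large that $w_1=w(\nu,\nu')$ has the following properties:
\begin{enumerate}[(i)]
\item $w(\nu,\alpha_{\nu'})=w_0\cat w_1$,
\item the points of $w_1$ lie in $[\gamma_{B_0},\nu)$, and
\item the first weight of $w_1$ is at least $k^*$.
\end{enumerate}
Now $\nu\in E_{Z(w_1)}$, so there are $\xi\in Z(w_1)$ for which $\tau=t(\xi,\alpha_\nu)=t(\xi,\alpha_{\nu'})$ is below $\nu$ and as close to $\nu$ as we wish. The values of $f_\xi$ on the points of $w_1$ do not depend on $\xi\in Z(w_1)$. Hence we can choose $\xi$ so that $w_2=w(\tau,\nu)$ satisfies
$$w(\tau,\alpha_\nu)=w_0\cat w_2\quad\text{ and }\quad w(\tau,\alpha_{\nu'})=w_0\cat w_1\cat w_2,$$
and the first weight of $w_2$ exceeds both $k^*$ and the values of $f_\xi$ on the points of $w_1$.

Each junction in these two concatenations contributes $1$ to the oscillation, while $\osc(f_\xi,w_1)=0$ by the choice of $Z(w_1)$. Therefore
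\begin{align*}
\osc(f_\xi,w(\tau,\alpha_\nu))&=\osc(f_\xi,w_0)+\osc(f_\xi,w_2)+1,\\
\osc(f_\xi,w(\tau,\alpha_{\nu'}))&=\osc(f_\xi,w_0)+\osc(f_\xi,w_2)+2.
\end{align*}
So $c(\xi,\alpha_\nu)\neq c(\xi,\alpha_{\nu'})$, and $c$ is not constant on $B\times A$.
\end{proof}

\subsection*{Constructing a guide} This is the only place where the inner model is used.

\begin{proof}[Proof of Lemma \ref{lm:guide}]
In $W$, fix sequences of injections $i_\beta:\beta\to\lambda$ $(\beta<\kappa)$ and surjections $e_\xi:\kappa\to\xi$ $(0<\xi<\kappa^+)$. Let $N^\xi_\alpha=e_\xi[\alpha]$ and $N^0_\alpha=\emptyset$. For $k<\lambda$, the set
$$F(\beta,k)=\{\gamma<\beta:i_\beta(\gamma)\leq k\}$$
has size $<\lambda$, and every subset of $\beta$ of size $<\lambda$ is contained in one of these. After taking maxima with constant functions, we can list $\mathcal U$ as $\{u_j:j<\kappa\}$ and assume that each member of $\lambda^\lambda\cap W$ is \emph{everywhere} below some $u_j$.

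\begin{clm}
There are eventually different $f_\xi:\kappa\to\lambda$ $(\xi<\kappa^+)$ such that, for each $\alpha<\kappa$, the map $\xi\mapsto f_\xi(\alpha)$ belongs to $W$.
\end{clm}
\begin{proof}
Let $h_\xi(\alpha)=\otp(N^\xi_\alpha)$. For each $\eta<\kappa^+$, club many $\alpha$ satisfy $N^\xi_\alpha=N^\eta_\alpha\cap\xi$ for all $\xi\in N^\eta_\alpha$. For such $\alpha$, the map $\xi\mapsto h_\xi(\alpha)$ is injective on $N^\eta_\alpha$. Since $\mf b(\kappa)>\kappa^+$, there is a club $D$ almost contained in each of these $\kappa^+$ clubs, and there is $h\in\kappa^\kappa$ which is eventually strictly above each $h_\xi$.

Writing $\alpha^*=\min(D\setm\alpha)$, let $f_\xi(\alpha)=i_{h(\alpha^*)}(h_\xi(\alpha^*))$ if $h_\xi(\alpha^*)<h(\alpha^*)$, and $f_\xi(\alpha)=0$ otherwise. For fixed $\alpha$, this definition can be carried out in $W$ from the two ordinals $\alpha^*$ and $h(\alpha^*)$. If $\zeta<\xi<\eta$ then $\zeta,\xi\in N^\eta_{\alpha^*}$ for all large enough $\alpha$, so $f_\zeta(\alpha)\neq f_\xi(\alpha)$ eventually.
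\end{proof}

For $\eta<\kappa^+$, let $D_\eta$ be a club of ordinals $\nu$ such that
\begin{equation}\label{eq:inj}
\xi\mapsto f_\xi(\gamma)\text{ is injective on }N^\eta_\nu\text{ for every }\gamma\geq\nu.
\end{equation}
If $\nu\in D_\eta$ and $\nu<\beta<\kappa$, then $\{(f_\xi(\nu),f_\xi(\beta)):\xi\in N^\eta_\nu\}$ is a partial function from $\lambda$ to $\lambda$, and it belongs to $W$. So there is $j<\kappa$ with
\begin{equation}\label{eq:dom}
f_\xi(\beta)\leq u_j(f_\xi(\nu))\quad\text{ for all }\xi\in N^\eta_\nu.
\end{equation}
Choose $g_\eta(\beta)<\kappa$ so that, for each $\nu\in D_\eta\cap\beta$, some $j\leq g_\eta(\beta)$ satisfies (\ref{eq:dom}). Using $\mf b(\kappa)>\kappa^+$ again, fix $g\in\kappa^\kappa$ and a club $C$ such that $g_\eta\leq^* g$ and $C\subseteq^* D_\eta$ for all $\eta<\kappa^+$.

For $\beta\in C$ above $\min C$, list $(C\cap\beta)\times\{u_j:j\leq g(\beta)\}$ as $\{(\beta[k],u_{\beta,k}):k<\lambda\}$, allowing repetitions. Let $n(\xi,\beta)$ be the least $k<\lambda$ such that
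\begin{equation}\label{eq:n}
f_\xi(\beta)\leq u_{\beta,k}\bigl(f_\xi(\beta[k])\bigr),
\end{equation}
and let $n(\xi,\beta)=0$ if there is no such $k$. Put
$$m(\xi,\beta)=\sup\{\gamma\in F(\beta,n(\xi,\beta)):f_\xi(\gamma)\leq n(\xi,\beta)\}.$$
We define $t$ by recursion on its second argument. Let $t(\xi,\alpha)=0$ for $\alpha\leq\min C$. For $\beta\in C$ above $\min C$, let
$$t(\xi,\beta)=\max\bigl\{m(\xi,\beta),\ t(\xi,\beta[n(\xi,\beta)])\bigr\}.$$
For all other $\alpha$, let $t(\xi,\alpha)=t(\xi,\max(C\cap\alpha))$. Then $t(\xi,\alpha)\leq\alpha$ always, and $t(\xi,\nu)<\nu$ for $\nu\in C\cap S$.

\medskip

To check that $t$ is a guide, fix a large set $Z$. For $\gamma<\kappa$, choose a large $Z_\gamma\subseteq Z$ on which $f_\xi(\gamma)$ has a constant value $k_\gamma$. For $\gamma,\delta<\kappa$ and $k<\lambda$, each $f_\xi$ is bounded on $F(\delta,k)$. By the pigeonhole principle, there is $Y(\gamma,\delta,k)\subseteq Z_\gamma$ of size $\lambda$ such that
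$$\{f_\xi(\varepsilon):\xi\in Y(\gamma,\delta,k),\ \varepsilon\in F(\delta,k)\}\text{ is bounded in }\lambda.$$
Fix $\eta<\kappa^+$ which includes all of these $\kappa$ many sets. Fix $\theta<\kappa$ such that $C\setm\theta\subseteq D_\eta$ and $g_\eta(\beta)\leq g(\beta)$ for $\beta\geq\theta$. Let $E_Z$ be the club of all limit points $\nu$ of $C\setm\theta$ such that $Y(\gamma,\delta,k)\subseteq N^\eta_\nu$ whenever $\gamma,\delta<\nu$ and $k<\lambda$.

From now on, we fix $\nu\in E_Z\cap S$ and write $N=N^\eta_\nu$. Call $X\subseteq N$ \emph{sparse} if there is $\varepsilon<\nu$ such that
$$|\{\xi\in X:f_\xi(\varepsilon)\leq l\}|<\lambda\quad\text{ for every }l<\lambda.$$
Let $J$ consist of the unions of fewer than $\lambda$ sparse sets. This is a $\lambda$-complete ideal on $N$ which contains all sets of size $<\lambda$. Below, ``almost all $\xi$'' means all $\xi\in N$ outside some set in $J$.

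\begin{clm}\label{clm:pos}
$Z_\gamma\cap N\notin J$ for every $\gamma<\nu$.
\end{clm}
\begin{proof}
Take fewer than $\lambda$ sparse sets. As $\cf(\nu)=\lambda$, their witnesses $\varepsilon$ lie in a single set $F(\delta,k)$ with $\delta<\nu$. Each of the sparse sets meets $Y(\gamma,\delta,k)\subseteq Z_\gamma\cap N$ in fewer than $\lambda$ points. Since $\lambda$ is regular, they do not cover it.
\end{proof}

\begin{clm}\label{clm:n}
\leavevmode
\begin{enumerate}
\item For each $k<\lambda$, almost all $\xi$ satisfy $n(\xi,\nu)>k$.
\item If $\beta\in C$ and $\beta>\nu$, then $n(\cdot,\beta)$ is bounded on $N$, and $\beta[n(\xi,\beta)]\geq\nu$ for almost all $\xi$.
\end{enumerate}
\end{clm}
\begin{proof}
Let $\beta\in C\setm\nu$. We first check that each $\xi\in N$ satisfies (\ref{eq:n}) for some $k$. If $\beta>\nu$ then $\nu\in C\cap D_\eta\cap\beta$, so by (\ref{eq:dom}) a single $k$ works for all $\xi\in N$. In particular, $n(\cdot,\beta)$ is bounded on $N$. If $\beta=\nu$ then $\xi\in N^\eta_{\nu'}$ for some $\nu'\in C\cap[\theta,\nu)$, and we apply (\ref{eq:dom}) to $\nu'<\nu$.

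Next, suppose that $\beta[k]<\nu$. We claim that $X=\{\xi\in N:n(\xi,\beta)=k\}$ is sparse, with witness $\beta[k]$. Indeed, if $\xi\in X$ and $f_\xi(\beta[k])\leq l$, then $f_\xi(\beta)\leq\sup_{l'\leq l}u_{\beta,k}(l')<\lambda$. By (\ref{eq:inj}), there are fewer than $\lambda$ such $\xi$.

Both statements now follow from the $\lambda$-completeness of $J$. For (1), note that $\nu[k]<\nu$ for every $k$.
\end{proof}

\begin{clm}\label{clm:t}
For each $\beta\in C\setm\nu$ there is $\mu_\beta<\nu$ such that almost all $\xi$ satisfy
$$t(\xi,\nu)\leq t(\xi,\beta)\leq\max\{t(\xi,\nu),\mu_\beta\}.$$
\end{clm}
\begin{proof}
We use induction on $\beta$, with $\mu_\nu=0$. Let $\beta>\nu$, and let $k^*<\lambda$ bound $n(\cdot,\beta)$ on $N$. By (\ref{eq:inj}), fewer than $\lambda$ elements $\xi$ of $N$ have $f_\xi(\gamma)\leq k^*$ for some $\gamma\in F(\beta,k^*)\setm\nu$. So almost all $\xi$ satisfy
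$$m(\xi,\beta)\leq\sup(F(\beta,k^*)\cap\nu)<\nu.$$
Let $\mu_\beta<\nu$ be above this supremum, and above $\mu_{\beta[k]}$ for all $k\leq k^*$ with $\beta[k]\geq\nu$. By Claim \ref{clm:n}(2), for almost all $\xi$ the value $n(\xi,\beta)$ is such a $k$. By $\lambda$-completeness, almost all $\xi$ satisfy the inductive hypothesis at all of these ordinals $\beta[k]$ at once. The claim follows from the recursive definition of $t(\xi,\beta)$.
\end{proof}

Finally, let $\mu<\nu$ and $\alpha,\alpha'\in\kappa\setm\nu$ be given. Since $\nu\in C$, we may replace $\alpha$ by $\max(C\cap(\alpha+1))$, and similarly for $\alpha'$. So assume that $\alpha,\alpha'\in C$. Pick $\gamma<\nu$ above $\mu$, $\mu_\alpha$ and $\mu_{\alpha'}$. By Claims \ref{clm:pos} and \ref{clm:n}(1), there is $\xi\in Z_\gamma\cap N$ which satisfies the inequalities of Claim \ref{clm:t} at both $\alpha$ and $\alpha'$, and has $n(\xi,\nu)\geq\max\{k_\gamma,i_\nu(\gamma)\}$. The last condition gives $\gamma\leq m(\xi,\nu)\leq t(\xi,\nu)$. Therefore
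$$\mu<t(\xi,\alpha)=t(\xi,\nu)=t(\xi,\alpha')<\nu,$$
as required.
\end{proof}

\subsection*{Consequences} We now apply Theorem \ref{thm:main} to three choices of $W$.

\begin{cor}\label{cor:main}
Suppose that $\lambda$ is regular and $\SP(\lambda^+)$ holds. Then
\begin{enumerate}
\item no inner model of $\mathrm{ZFC}+2^\lambda=\lambda^+$ computes $\lambda^+$ and $\lambda^{++}$ correctly,
\item $\lambda^{++}$ is inaccessible in $L$, and
\item $\mf b(\lambda)\leq\lambda^{++}<\mf b(\lambda^+)$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) For such a model $W$, we could take $\mathcal U=\lambda^\lambda\cap W$.

(2) Otherwise $\lambda^{++}=(\mu^+)^L$ for some $\mu$. Let $X\subseteq\lambda^+$ code a well-ordering of type $\mu$ and injections of all $\beta<\lambda^+$ into $\lambda$. Then $L[X]$ computes $\lambda^+$ and $\lambda^{++}$ correctly, and it satisfies $2^\lambda=\lambda^+$ by condensation. This contradicts (1).

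(3) The second inequality is Lemma \ref{lm:small}. For the first, choose $X\subseteq\lambda^{++}$ so that $W=L[X]$ computes $\lambda^+$ and $\lambda^{++}$ correctly. By condensation, $|\lambda^\lambda\cap W|\leq\lambda^{++}$. If $\mf b(\lambda)>\lambda^{++}$, then a single function dominates $\lambda^\lambda\cap W$, and Theorem \ref{thm:main} applies.
\end{proof}

In particular, no forcing which preserves $\omg$ and $\oo_2$ can produce $\SP(\omg)$ over a model of CH, no matter how many reals it adds and which large cardinals are present.

\section{Martin's Axiom and ladder systems}\label{sec:ma}

From now on $\lambda=\oo$, and we write $\mf b$ for $\mf b(\oo)$. A \emph{ladder system} assigns to each limit $\delta<\omg$ a cofinal set $L_\delta\subseteq\delta$ of order type $\oo$. By \emph{uniformization} we mean the following statement: for every ladder system and every choice of colors $\varepsilon_\delta<2$, there is $x:\omg\to2$ such that, for each limit $\delta$, we have $x(\beta)=\varepsilon_\delta$ for all but finitely many $\beta\in L_\delta$. K. Devlin and Shelah \cite{ds} proved that $\MA$ implies uniformization. It also implies $\mf b>\aleph_1$.

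\begin{thm}\label{thm:ma}
If $\mf b>\aleph_1$ and uniformization holds, then $\SP(\omg)$ fails. In particular, $\MA$ implies
$$\binom{\oo_2}{\omg}\not\to\binom{\oo_2}{\omg}^{1,1}_2.$$
\end{thm}
\begin{proof}
By Corollary \ref{cor:main}(3), we can assume that $\mf b=\aleph_2$. Let $\langle r_\xi:\xi<\oo_2\rangle$ be a $\leq^*$-increasing, unbounded sequence of nondecreasing functions in $\oo^\oo$. For limit $\delta<\omg$, fix a ladder $C_\delta$ and an injection $i_\delta:\delta\to\oo$. Each proper initial segment of
$$L^\xi_\delta=C_\delta\cup\{\beta<\delta:i_\delta(\beta)\leq r_\xi(|C_\delta\cap\beta|)\}$$
is finite, so we get a ladder system for each $\xi<\oo_2$. Choose colors $\varepsilon_\delta$ so that both values appear stationarily often. Let $c(\xi,\cdot):\omg\to2$ uniformize these colors on the $\xi$-th ladder system.

Suppose that $B\subseteq\oo_2$ has size $\aleph_2$ and $A\subseteq\omg$ is uncountable. Given $\varepsilon<2$, take a limit point $\delta$ of $A$ with $\varepsilon_\delta=\varepsilon$. For $n<\oo$, pick $\beta_n\in A\cap\delta$ with $|C_\delta\cap\beta_n|\geq n$. The family $\{r_\xi:\xi\in B\}$ is unbounded, so some $\xi\in B$ satisfies $i_\delta(\beta_n)\leq r_\xi(n)$ for infinitely many $n$. As $r_\xi$ is nondecreasing, $\beta_n\in L^\xi_\delta$ for all such $n$. So $A\cap L^\xi_\delta$ is infinite, and $c(\xi,\beta)=\varepsilon$ for some $\beta\in A$. Hence $c$ takes both values on $B\times A$.
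\end{proof}

\section{Questions}\label{sec:q}

We end with the problems that our arguments leave open. The main one is the following.

\begin{prob}\cite{gs2,gma}
Is $\SP(\omg)$ consistent relative to large cardinals?
\end{prob}

In a model of $\SP(\omg)$ we must have $\mf b(\omg)>\aleph_2$. Moreover, either $\mf b=\aleph_1$, or else $\mf b=\aleph_2$ and uniformization fails. The second alternative suggests a test question.

\begin{prob}
Does $\mf b=\aleph_2$ alone refute $\SP(\omg)$?
\end{prob}

By Lemmas \ref{lm:small} and \ref{lm:osc}, a positive answer to the next question would refute $\SP(\omg)$ in ZFC. (The eventually different functions exist whenever $\mf b(\omg)>\aleph_2$.)

\begin{prob}
Does $\mf b(\omg)>\aleph_2$ imply that there is a guide for $\kappa=\omg$?
\end{prob}

We also do not know whether the bound in Corollary \ref{cor:main}(2) can be raised.

\begin{prob}
Does $\SP(\omg)$ imply that $\oo_2$ is Mahlo, or even weakly compact, in $L$?
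\end{prob}

\end{document}
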